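\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,xspace,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QR}{\ensuremath{\mathrm{Q}\mathbb{R}}\xspace}
\newcommand{\fotr}{\ensuremath{\mathrm{FOTR}}\xspace}
\newcommand{\Fexp}{\ensuremath{\mathrm{FOTR}_{\exp}}\xspace}
\newcommand{\Fres}{\ensuremath{\mathrm{FOTR}_{\mathrm{rexp}}}\xspace}
\newcommand{\VG}{\textsc{Voronoi Game}\xspace}
\newcommand{\SVG}{\textsc{Spaced Voronoi Game}\xspace}
\newcommand{\OVG}{\textsc{One-Round Voronoi Game}\xspace}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rexp}{rexp}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\val}{val}

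\title{The Voronoi Game and Tarski's Exponential Function Problem\\
\large A Devil's Game Equivalent to the Theory of the Real Exponential Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Voronoi game, two players alternately place stones in a polygonal domain, and each receives the area that is geodesically closer to their own stones. We ask whether the first player can secure a given margin. Meijer, de Mesmay, Miltzow, Schaefer and Stade proposed this game as a candidate for being as hard as the first-order theory of the reals. We show that it also captures real exponentiation, although its rules mention only polygons, distances and areas.

First, the full first-order theory of the reals with restricted exponentiation reduces to the game in polynomial time. The game in turn reduces in polynomial time to the theory with unrestricted exponentiation.

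Second, if stones must keep a minimum distance, then the game is polynomial-time equivalent to the restricted theory.

Third, the game is Turing equivalent to the theory of the real exponential field, and so is its one-round version. Thus an algorithm for the Voronoi game exists if and only if Tarski's exponential function problem has a positive answer.
\end{abstract}

\section{Introduction}

In a \emph{devil's game}, a human and a devil move alternately and choose each move from a continuum. Meijer, de Mesmay, Miltzow, Schaefer and Stade~\cite{MMMSS25} proved several such games complete for \QR, the class of problems that reduce in polynomial time to the first-order theory of the reals (\fotr). They left the Voronoi game open. We show that this game is governed by a stronger theory, whose decidability has been open since Tarski.

\subsection{Motivation}

Here are two questions that seem unrelated.

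\begin{center}
\emph{Two bakers take turns opening shops in a town full of lakes, and every resident walks to the nearest shop. Can a computer tell whether the first baker can secure a given share of the town?}

\medskip
\emph{Can a computer tell whether a first-order statement about real numbers,\\ built from $+$, $\cdot$, $<$ and $\exp$, is true?}
\end{center}

The first describes the Voronoi game, a standard model of competitive facility location~\cite{ACCGO04}. The second is Tarski's exponential function problem~\cite{Tar51}. Macintyre and Wilkie~\cite{MW96} showed that its answer is positive if Schanuel's conjecture from transcendental number theory holds. They also showed that a positive answer is equivalent to a weak form of that conjecture.

We prove that the two questions have the same answer. The connection comes from the lakes. When shortest paths bend around corners, the border between two shops is a hyperbola, and the area under a hyperbola is a logarithm.

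\subsection{Results and Definitions}

Let $P$ be a polygonal domain, that is, a closed polygon with holes, with rational vertices. We write $d$ for the length of a shortest path in $P$. If the human has stones on the finite set $H\subset P$ and the devil on $D\subset P$, then the \emph{score} is
\[
\int_P \sign\bigl(d(z,D)-d(z,H)\bigr)\,dz .
\]
This is the human's area minus the devil's area. Tied points count for nobody.

\begin{definition}[\VG]
The input is a polygonal domain $P$, a number $t$ in unary, and a rational \emph{margin} $\kappa$. The board is initially empty. Starting with the human, the players alternately put a stone on an unoccupied point of $P$, until each has placed $t$ stones. We must decide whether the human can guarantee a score of at least $\kappa$.

In the \SVG, any two stones must have Euclidean distance at least $1$, and a player without a legal move loses. In the \OVG, there is no such spacing rule, and the human places all $t$ stones before the devil places any.
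\end{definition}

Let \Fexp be the set of true first-order sentences about $(\R,0,1,+,\cdot,<,\exp)$. Let \Fres be defined likewise with the \emph{restricted exponential} $\rexp$, which equals $\exp$ on $[0,1]$ and is $0$ elsewhere. The number of quantifier alternations is unbounded. We write $\le_p$ for polynomial-time many-one reducibility.

\paragraph{Complexity.}
Our main theorem places the game between these two theories.

\begin{theorem}\label{thm:main}
$\Fres\le_p\VG\le_p\Fexp$.
\end{theorem}

The unrestricted exponential is needed in our upper bound only when stones come arbitrarily close to each other. With a minimum distance, a rule suggested by Fekete and Meijer~\cite{FM05}, the bounds match.

\begin{theorem}\label{thm:spaced}
The \SVG and \Fres are equivalent under $\le_p$.
\end{theorem}

\paragraph{Decidability.}
Under Turing reductions, all three versions of the game coincide.

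\begin{theorem}\label{thm:turing}
The \VG, the \SVG and the \OVG are each Turing equivalent to \Fexp.
\end{theorem}

By~\cite{MW96}, each of them is therefore decidable if and only if the weak Schanuel conjecture holds.

\paragraph{Playing without a Margin.}
The margin can be traded for one opening move by each player.

\begin{corollary}\label{cor:zero}
Theorems~\ref{thm:main} and~\ref{thm:spaced} remain true for $\kappa=0$ if the first stone of each player is prescribed in the input.
\end{corollary}

\subsection{Discussion and Context}

\paragraph{Earlier Work on Voronoi Games.}
Ahn, Cheng, Cheong, Golin and van Oostrum~\cite{ACCGO04} introduced the game and solved it on a segment and on a circle. Cheong, Har-Peled, Linial and Matou\v{s}ek~\cite{CHLM04} studied the one-round game on a square. The closest earlier result is due to Fekete and Meijer~\cite{FM05}. They use polygons with holes, geodesic distances and a margin, as we do, and prove that finding the second player's best response is NP-hard. They conjecture that the multi-round game is PSPACE-hard. Among discrete variants, the game on graphs is PSPACE-complete~\cite{TDU11}, and the planar one-round game with finitely many customers is $\Sigma_2^p$-hard~\cite{BKM19}.

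\paragraph{Comparison to \QR.}
Since \fotr is a fragment of \Fres, the \VG is \QR-hard. So it is PSPACE-hard and requires exponential time~\cite{Ber80}. We do not prove that it lies outside \QR. However, a proof of membership in \QR, or in any class of decidable problems, would solve Tarski's problem. There is also an unconditional difference from the semi-algebraic games in~\cite{MMMSS25}: Section~\ref{sec:applications} gives a one-round instance that the human wins, but only by using a transcendental coordinate.

\paragraph{Tarski's Problem.}
See Berarducci and Gallinaro~\cite{BG26} for the current state of the problem. Hankala, Hannula, Kontinen and Virtema~\cite{HHKV24} tied it to the training of neural networks with sigmoid activation. There the exponential function is part of the problem statement, and only existential sentences are encoded. In our setting the exponential has to be extracted from elementary geometry.

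\paragraph{What Remains Open.}
We do not know whether $\Fexp\le_p\VG$. Our boards have many holes, so simple polygons are not covered. Neither is the special case that combines an empty board with $\kappa=0$, which is how the game is phrased in~\cite{MMMSS25}.

\subsection{Proof Techniques}

\paragraph{Exact Cancellation.}
Like Fekete and Meijer, we build a board from thin corridors and valuable dead ends. Unlike them, we cannot treat the corridors as a small error, since a false sentence may cost the human an arbitrarily small area. We therefore build corridors in mirror pairs whose contributions cancel exactly. Only the dead ends contribute, and we can compute their contributions.

\paragraph{Arithmetic from Hyperbolas.}
The area that a hyperbola cuts from a trapezoid mixes roots and logarithms. Suitable integer combinations of such areas isolate two rational functions and one logarithmic term. The rational functions give us inversion. From inversion we get multiplication, following the idea behind ETR-INV~\cite{AAM22} and its quantified version~\cite{MMMSS25}, where variables are also scaled into a small range.

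\paragraph{One Stone Checks Everything.}
Shortest paths to different nearest stones cannot cross, which makes a crossing gadget hard to imagine. We avoid crossings by arranging the stones like the rungs of a ladder. The devil's last stone is connected to all variables by nested corridors, and its position selects the constraint to be tested.

\paragraph{Forcing the Moves.}
All stones are alike and may be placed anywhere. Large prizes force one stone onto each rung. To force the order, we reward the human for staying close to the devil's previous move. The human cannot secure this reward without having seen that move.

\section{Separable Games}\label{sec:separable}

In this section we rewrite sentences in terms of the functions that areas will provide. For $|a|\le 1/8$ put $b=\sqrt{1-a^2}$ and
\[
r_1(a)=\frac{a^2}{1-2a^2},\qquad r_2(a)=\frac{a^2}{1-5a^2},\qquad
\ell(a)=ab\,\artanh\frac ab=\frac{ab}{2}\log\frac{b+a}{b-a}.
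\]
For $x\in[-20,20]$ let $a(x)=(x+30)/400$. A \emph{basic function} is a rational linear combination of $1$, $r_1(a(x))$, $r_2(a(x))$ and $\ell(a(x))$. A \emph{separable constraint} is an inequality $\sum_i g_i(x_i)\ge0$ with basic functions $g_i$. An equation counts as two such constraints.

The function $\xi=1+3r_2$ satisfies $1/\xi=1-3r_1$. Hence
\[
X(x)=\frac{\xi(a(x))}{\xi(a(0))}-1,\qquad \frac1{1+X(x)},\qquad L(x)=\ell(a(x))
\]
are basic. Note that $X$ is a rational function with $X(0)=0$ and $X'>0$ on $[-20,20]$.

\begin{definition}[Separable game]
A \emph{separable game} consists of a sequence of variables and a set of separable constraints. When it is played with \emph{range} $\rho$, the variables are set in order, each according to its type.
\begin{itemize}
\item \emph{Free:} the human picks $x\in[-1,1]$.
\item \emph{Copied:} the devil picks $y\in[-\rho,\rho]$, and $x=y$.
\item \emph{Blurred:} the devil picks $y\in[-\rho,\rho]$, and then the human picks $x\in(y-1,y+1)$.
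\end{itemize}
The human wins if all constraints hold. We require that every non-free variable directly follows a free one. We also require that $X(-1)\le X(x)\le X(1)$ is among the constraints for every free $x$.
\end{definition}

The two requirements can always be met by adding unused variables and redundant constraints.

\begin{lemma}\label{lem:separable}
There is a fixed finite list of separable constraints such that the following holds, using only constraints from this list up to renaming variables. Let $\Psi$ be a sentence with $\rexp$.
\begin{enumerate}
\item[(i)] We can compute in polynomial time a separable game that, for every range $\rho\in[1,6]$, the human wins if and only if $\Psi$ is true.
\item[(ii)] If $\Psi$ is existential, we can compute an infinite sequence of separable games with only free variables such that $\Psi$ is true if and only if the human wins one of them.
\end{enumerate}
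\end{lemma}

\begin{proof}
We use a standard normal form~\cite[Lemma~3.2]{SS17}: a quantifier-free formula of ordered rings can be converted in polynomial time into an equivalent formula $\exists y: f(x,y)=0$ with an integer polynomial $f$. Put $\Psi$ in prenex form, name every $\rexp$-term by a new innermost existential variable, apply the normal form, and name all subterms. We obtain a quantifier prefix followed by a conjunction of atoms
\begin{equation}\label{eq:atoms}
u=1,\qquad u+v=w,\qquad uv=w,\qquad v=\rexp(u).
\end{equation}

\emph{Small products.}
Call $X(x)$ the \emph{image} of the variable $x$; we write images as capital letters. Fix a rational $\gamma\in(0,1)$ with $[-\gamma,\gamma]\subseteq X([-1,1])$. A free variable can take any image in $[-\gamma,\gamma]$. Rational affine equations and inequalities between images are separable. So are
\[
U+U'=0,\qquad \frac1{1+U}+\frac1{1+U'}=\frac{2}{1+Y},
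\]
which together say $U'=-U$ and $Y=-U^2$. Using $4UV=(U+V)^2-(U-V)^2$, we get a fixed system with auxiliary free variables that implies $W=UV$. It can be satisfied whenever $W=UV$ and $|U|,|V|\le\gamma/2$.

\emph{Semi-algebraic relations.}
Call a relation on $[-6,6]^k$ \emph{expressible} if it is defined by a finite system of separable constraints with existentially quantified auxiliary variables in $[-1,1]$, some of which may be required to be strictly positive. Conjunctions and existential quantification over $[-1,1]$ preserve expressibility.

Every relation $\mathcal S$ that is semi-algebraic over $\mathbb Q$ is expressible. Indeed, by quantifier elimination and the normal form, the set of tuples $(X(x_1),\dots,X(x_k))$ with $x\in\mathcal S$ is the projection to $(u_1,\dots,u_k)$ of the real solutions of a system of atoms of the first three kinds in~\eqref{eq:atoms}. Introduce a strictly positive variable with image $E$, and represent each unknown $u$ by a variable with image $U=Eu$. The atoms become
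\[
U=E,\qquad U+V=W,\qquad UV=EW.
\]
We add $NX_i=X(x_i)$ and $U_i=N\cdot EX_i$, where the $X_i$ are new images and $N$ is a large integer. Dividing by $E$ turns any solution of the new system into a solution of the old one. Conversely, given a solution of the old system, all auxiliary images lie in $[-\gamma/2,\gamma/2]$ once $E$ is small enough, so the products can be implemented as above.

\emph{Coding the reals.}
Let $\val(x)=x/(1-x^2)$ for $|x|<1$, and $\val(x)=0$ otherwise. This semi-algebraic function maps $[-\rho,\rho]$ onto $\R$ for every $\rho\ge1$. Replace each variable $u$ of the sentence by $\val(x)$, where $x$ is free if $u$ is existential and copied if $u$ is universal. The first three kinds of atoms become expressible relations.

For the fourth kind, put $\mu(z)=(b+a)/(b-a)$ with $a=a(z)$. This function is semi-algebraic, continuous and strictly increasing. Take an integer $N$ with $(\mu(1)/\mu(0))^N\ge 3$ and $|L|\le N\gamma$ on $[-1,1]$. For $u\in[0,1]$, we have $v=\exp(u)$ if and only if there are $z_0,z_1\in[-1,1]$ with
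\[
v=\bigl(\mu(z_1)/\mu(z_0)\bigr)^N,\qquad u=N\bigl(\log\mu(z_1)-\log\mu(z_0)\bigr).
\]
Add variables $z_j'$ with the separable equations $NX(z'_j)=L(z_j)$. Then $\log\mu(z_j)=2NX(z_j')/(ab)$, with $a=a(z_j)$, is a semi-algebraic function of $(z_j,z_j')$. After this substitution the whole condition is semi-algebraic, including the case $u\notin[0,1]$, $v=0$. So $\val(x')=\rexp(\val(x))$ is expressible.

We replace each atom by its fixed system and append the auxiliary variables as free variables. It only remains to enforce strict positivity.

\emph{Strict positivity.}
For each variable $\varepsilon$ that must be positive, add the constraint $X(\varepsilon)\ge0$, append a blurred variable $x$, and require
\[
\bigl(X(x)-X(-1)-X(\varepsilon)\bigr)\cdot\bigl(X(x)-X(1)\bigr)\ge0 .
\]
After dividing both factors by a large constant, this is a small product. So it needs only free variables, which we place after $x$. The inequality forbids exactly the interval $(x_\varepsilon,1)$, where $X(x_\varepsilon)=X(-1)+X(\varepsilon)$. If $\varepsilon>0$, this interval is shorter than $2$ and the human can always avoid it. If $\varepsilon=0$, it equals $(-1,1)$ and the devil wins with $y=0$. This proves~(i).

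For (ii), omit the blurred variables. In the $k$-th game require $X(\varepsilon)\ge2^{-k}\gamma$ instead, using a chain of $k$ halving equations.
\end{proof}

\section{The Ladder Game}\label{sec:ladder}

In this section we turn a separable game into a game whose score is a sum of areas and whose moves have no prescribed order.

\subsection{Pockets}

We will use two elementary facts about shortest paths. First, a path that enters and leaves a region through the same segment can be shortened along that segment, so dead ends do not change distances outside of them. Second, suppose that the segment from $z$ to $g$ lies in the domain, and every path from $z$ to $z'$ meets its straight continuation beyond $g$ within the domain. Then some shortest path from $z$ to $z'$ passes through $g$. We call this the \emph{corner rule}.

\begin{definition}[Pocket]
A \emph{pocket} is a simple polygon $T$ with rational vertices in the half-plane $v\ge0$ of the $(u,v)$-plane that meets the $u$-axis exactly in one edge. This edge is its \emph{mouth} and runs from $e_-=(-c,0)$ to $e_+=(c,0)$. The \emph{profile} of $T$ is
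\[
f_T(s)=\int_T\sign\bigl(2s+d_T(z,e_+)-d_T(z,e_-)\bigr)\,dz,
\]
where $d_T$ is the geodesic distance in $T$. A function is \emph{realizable} if it is given as a finite sum of \emph{terms} $\pm f_T(s-o)$ with rational \emph{offsets} $o$.
\end{definition}

The profile is the score inside $T$ when the human reaches $e_-$ and the devil reaches $e_+$, the human being ahead by $2s$. The mirror image of $T$ has profile $-f_T(-s)$. Thus realizable functions are bounded, and they are closed under integer combinations, rational shifts and the substitution $s\mapsto-s$. We define the \emph{box}
\[
\chi_{\alpha,\beta}(s)=\tfrac12\bigl(\sign(s-\alpha)-\sign(s-\beta)\bigr),
\]
which is $1$ on $(\alpha,\beta)$, is $\frac12$ at the endpoints, and is $0$ elsewhere.

\begin{lemma}\label{lem:steps}
For every rational $\lambda$, the function $\lambda\sign(s)$ is realizable with two terms. Hence rational multiples of boxes with rational endpoints are realizable.
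\end{lemma}

\begin{proof}
We may assume $\lambda>0$. Consider the \emph{hook} in Figure~\ref{fig:board}, with vertices
\[
(-1,0),\ (1,0),\ (1,2),\ (-1,2),\ (-2,1+2\lambda),\ (-2,1),\ g=(0,1).
\]
The segment from $g$ to $(-1,2)$ cuts off a room of area $1+\lambda$. A path from $e_+$ to the room meets this segment, and a path from $e_-$ meets the segment from $g$ to $(1,2)$. By the corner rule, both shortest paths may be taken through $g$. As $g$ is equally far from $e_-$ and $e_+$, the room contributes $(1+\lambda)\sign(s)$ to the profile. The contribution of the rest does not depend on $\lambda$. Now subtract the profile for parameter $1$ from the one for parameter $\lambda+1$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $g$ be a basic function, or the function $s\mapsto r_1(s/400)$. Some positive integer multiple of $g$ agrees on $[-20,20]$ with a realizable function that vanishes outside $[-431,431]$.
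\end{lemma}

\begin{proof}
For $h\in\{3,4\}$ and $m\in\{\pm1,\pm2\}$, let $f_{h,m}$ be the profile of the trapezoid $\{|u|\le1,\ 0\le v\le h+mu\}$. Let $|a|\le1/8$. The integrand of $f_{h,m}(a)$ is positive to the left of the curve $(a\cosh\phi,b\sinh\phi)$, $\phi\ge0$, and negative to its right. On this curve we have $|u|<1$ as long as $v\le6$, and $|du/dv|<\frac12$. So it leaves the trapezoid through the top edge, at the unique $\phi$ with
\[
b\sinh\phi-ma\cosh\phi=h.
\]
By Green's formula, the signed area between the $v$-axis and the curve is $\frac12ab\phi+\frac12ha\cosh\phi$. Since $f_{h,m}(0)=-m$, we get
\[
f_{h,m}(a)=-m+ab\phi+ha\cosh\phi .
\]
Put $\nu=1-(1+m^2)a^2$. Then $\phi=\alpha+\beta$, where $\alpha=\artanh(ma/b)$ and $\beta=\arsinh(h/\sqrt\nu)$, and
\[
\cosh\phi=\cosh\alpha\cosh\beta+mah/\nu .
\]
Replacing $m$ by $-m$ negates $\alpha$ and preserves $\nu$ and $\beta$. For $m\in\{1,2\}$ this gives
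\[
\Gamma_{h,m}(a):=f_{h,m}(a)-f_{h,-m}(a)=-2m+2ab\artanh(ma/b)+2mh^2\,r_m(a).
\]
Therefore
\[
\Gamma_{4,m}-\Gamma_{3,m}=14m\,r_m,\qquad 16\,\Gamma_{3,1}-9\,\Gamma_{4,1}=14\,\ell-14 .
\]

Scaling a pocket by $400$ changes its profile to $400^2f(s/400)$. Thus any rational combination of $1,r_1,r_2,\ell$, evaluated at $s/400$, has a positive integer multiple that equals $G(s)+\lambda$ on $[-50,50]$. Here $\lambda$ is rational and $G$ is an integer combination of profiles of scaled trapezoids. For $|s|>400$ we have $G(s)=A\sign(s)$ with $A$ rational. By Lemma~\ref{lem:steps}, the function
\[
G(s)-\tfrac A2\bigl(\sign(s-401)+\sign(s+401)\bigr)+\lambda\chi_{-401,401}(s)
\]
is realizable. It equals $G+\lambda$ on $[-50,50]$ and vanishes for $|s|>401$. For a basic function, shift the argument by $30$.
\end{proof}

\subsection{The Reduction}

\begin{definition}[Ladder game]
A \emph{ladder game} has \emph{levels} $1,\dots,t$ with positive integers $\Delta_1,\dots,\Delta_t$, realizable functions $E_i,F_i$ for $i<t$, and integers $B$ and $\kappa_0$. In each of $t$ rounds, the human selects any unused level $i$ and a real number $p_i$. Then the devil selects a real number $q_i$. The \emph{ladder score} is
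\[
\sum_{i<t}E_i(q_i-p_{i+1})+\sum_{i<t}F_i(q_t-p_i).
\]
The \emph{human wins} if they can guarantee a ladder score of at least $\kappa_0$ with all $|p_i|\le B$, against every devil who obeys $|q_i-p_i|\le\Delta_i+3$. The \emph{devil wins} if they can guarantee a ladder score below $\kappa_0$ with all $|q_i-p_i|\le\Delta_i$, against every human.
\end{definition}

The slack between the two conditions allows for imprecision in the geometric construction.

\begin{lemma}\label{lem:ladder}
From a sentence $\Psi$ with $\rexp$ we can compute in polynomial time a ladder game that the human wins if $\Psi$ is true, and that the devil wins if $\Psi$ is false.
\end{lemma}

We start from the game of Lemma~\ref{lem:separable}(i). Name its variables $x_2,\dots,x_{t-1}$, and write its constraints as $\sum_i g_{ki}(x_i)\ge0$ for $k=1,\dots,n$. Put $\Pi=1000(n+1)$. In the ladder game, $x_i$ will be the residue of $p_i-p_1$ modulo $\Pi$, taken in $(-\Pi/2,\Pi/2]$.

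Multiply the constraints by a suitable positive integer. Then Lemma~\ref{lem:basic} yields realizable functions that vanish outside $[-431,431]$ and satisfy, for $|s|\le20$,
\[
G_{ki}(s)=g_{ki}(-s),\qquad G_*(s)=NX(s),\qquad G_0(s)=-Nr_1(s/400).
\]
We take $G_{ki}=0$ if $x_i$ does not occur in constraint $k$. We choose $N>0$ so large that $NX'$ exceeds, on $[0,1]$, the sum of the Lipschitz constants of the $g_{ki}$ in any one constraint. All these functions come from a fixed finite list. So their absolute values are strictly below some integer constant $C$.

\paragraph{Checking the Constraints.}
Put $K_1=4tC$ and define
\begin{align*}
\hat F_1(s)&=-(t-2)C\,\chi_{0,1}(s)+\sum_{k=1}^nG_*(s-1000k)-K_1\sum_{k=0}^n\chi_{0,1}(s-1000k),\\
\hat F_i(s)&=C\,\chi_{-12,12}(s)+\sum_{k=1}^nG_{ki}(s-1000k)\qquad(1<i<t).
\end{align*}
Let $F_i(s)=\sum_{|j|\le10t}\hat F_i(s-j\Pi)$ and $\Phi=\sum_{i<t}F_i(q_t-p_i)$. Pieces centered at different multiples of $1000$ have disjoint supports. Hence $\Phi\le tC$ always holds. Also, for $i>1$ we have $|F_i|\le C$, and $F_i(s)=C$ only if $s$ is within distance $12$ of a multiple of $\Pi$.

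\begin{lemma}\label{lem:check}
Suppose that $|p_{i+1}-p_i|\le4\Pi$ for all $i<t$.
\begin{enumerate}
\item[(a)] If all $|x_i|\le7$ and all constraints hold, then $\Phi\ge-K_1$ whenever $|q_t-p_t|\le\Pi+3$.
\item[(b)] Some $q_t$ with $|q_t-p_t|\le\Pi$ gives $\Phi\le-K_1$.
\item[(c)] The inequality in (b) can be made strict, unless all $|x_i|\le13$ and all constraints hold.
\end{enumerate}
\end{lemma}

\begin{proof}
All arguments $q_t-p_i$ lie in $[-9t\Pi,9t\Pi]$, where the $F_i$ are $\Pi$-periodic. Say that $q_t$ \emph{tests} $k\in\{0,\dots,n\}$ if $q_t-p_1\equiv1000k+\eta \pmod \Pi$ with $0<\eta<1$. Every pair $(k,\eta)$ is attained by some $q_t$ with $|q_t-p_t|\le\Pi$.

If $q_t$ tests nothing, then $\Phi\ge-K_1/2-2tC=-K_1$.

If $q_t$ tests $0$, then
\[
\Phi=-K_1+\sum_{1<i<t}\bigl(F_i(\eta-x_i)-C\bigr)\le-K_1 .
\]
Equality holds if all $|x_i|\le7$, and it fails if some $|x_i|>13$.

If $q_t$ tests $k\ge1$ and all $|x_i|\le13$, then
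\[
\Phi=-K_1+NX(\eta)+\sum_ig_{ki}(x_i-\eta).
\]
By the choice of $N$, this is at least $-K_1+\sum_ig_{ki}(x_i)$, and it tends to that value as $\eta\to0$. All three claims follow.
\end{proof}

\paragraph{Enforcing the Order.}
Treat level $t$ as free, and put $\Delta_t=\Pi$ and $K=20tC$. For $i<t$ we define $\Delta_i$ and $E_i$ by the type of level $i+1$:
\[
\begin{array}{lll}
\text{free:}&\Delta_i=\Pi,&E_i=K\chi_{-\Pi,\Pi},\\
\text{copied:}&\Delta_i=2,&E_i=K\chi_{-1,1}+G_0,\\
\text{blurred:}&\Delta_i=2,&E_i=K\chi_{-1,1}.
\end{array}
\]
The open interval of the box is the \emph{window} of $E_i$. We have $E_i\le K$. Equality holds exactly on the window, except that in the copied case it holds only at $0$. Outside the window, $E_i\le K/2+C$. We set $\kappa_0=(t-1)K-K_1$ and $B=4t\Pi$. If some $q_i-p_{i+1}$ misses its window, then the ladder score is at most
\begin{equation}\label{eq:miss}
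(t-1)K-K/2+C+tC<\kappa_0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
The construction has polynomially many terms. Suppose that $\Psi$ is true. The human uses the levels in increasing order, starts with $p_1=0$, and follows a winning strategy for range $6$. At a free level, the window is long enough to realize any residue. At a non-free level $i$, we have $|x_{i-1}|\le1$ and $|q_{i-1}-p_{i-1}|\le5$. So the residue $y$ of $q_{i-1}$ lies in $[-6,6]$, and the human treats it as the devil's move. At the end, $p_t=q_{t-1}$. Every $E_i$ contributes $K$, and Lemma~\ref{lem:check}(a) gives a ladder score of at least $\kappa_0$.

Suppose that $\Psi$ is false. If the human ever selects a level $i$ after level $i+1$, the devil chooses $q_i=p_i\pm\Delta_i$ at distance at least $\Delta_i$ from $p_{i+1}$. This misses the window, and the devil wins by~\eqref{eq:miss}, whatever the other moves are. Every order except the increasing one contains such a pair. So assume that the order is increasing and that no window is missed. Then Lemma~\ref{lem:check} applies to the last move.

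Before that move, the devil follows a winning strategy for range $1$. They can realize any residue $y\in[-1,1]$ before a non-free level $i$, because $|x_{i-1}|\le1$ and $\Delta_{i-1}=2$. They stop the simulation if a free residue leaves $[-1,1]$, or if $p_i\ne q_{i-1}$ at a copied level. In the second case the $E_i$ sum to less than $(t-1)K$, and the devil wins by Lemma~\ref{lem:check}(b). In the first case, and if the simulation runs to its end, some $|x_i|$ exceeds $13$ or some constraint fails. Then the devil wins by Lemma~\ref{lem:check}(c).
\end{proof}

\section{The Voronoi Game}\label{sec:voronoi}

We now prove Theorems~\ref{thm:main} and~\ref{thm:spaced}, beginning with the upper bounds.

\subsection{Membership}

\begin{lemma}\label{lem:membership}
All three games reduce to \Fexp in polynomial time, and the \SVG reduces to \Fres in polynomial time. This also holds with prescribed stones.
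\end{lemma}

\begin{proof}
Each move becomes a quantifier over the legal positions. So it suffices to define the area of
\[
\mathcal U=\{z\in P:d(z,H)<d(z,D)\}
\]
from the coordinates of the stones, by a formula of polynomial size. The devil's area is symmetric. Let $V$ be the vertex set of $P$. Shortest paths have at most $|V|+1$ segments, so membership in $\mathcal U$ has a polynomial-size formula over the ordered field.

\emph{The boundary.}
As usual for geodesic Voronoi diagrams~\cite{Aro89}, the boundary consists of straight and hyperbolic pieces. To see this, let $z$ lie on the boundary of $\mathcal U$ relative to $P$. Take points $z_k\in\mathcal U$ converging to $z$ whose shortest paths from $H$ all begin their last segment at the same $s\in H\cup V$. Let a shortest path from $D$ to $z$ begin its last segment at $s'\in D\cup V$. Then
\begin{equation}\label{eq:branch}
d(s,H)+|z-s|=d(s',D)+|z-s'|.
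\end{equation}
We have $s\ne s'$, since otherwise $d(z_k,D)\le d(z_k,H)$. Thus~\eqref{eq:branch} describes a line, a ray, or a branch of a hyperbola with foci $s,s'$.

\emph{The formula.}
An \emph{arc} is a curve
\[
(u(\tau),v(\tau))=(u_0+u_1\tau+u_2/\tau,\ v_0+v_1\tau+v_2/\tau),\qquad 1\le\tau\le\Lambda,
\]
along which $u$ strictly increases. This includes non-vertical segments and bounded $u$-monotone pieces of hyperbolas. Along an arc, $\int v\,du$ is a fixed rational function of the parameters plus $(u_1v_2-u_2v_1)\log\Lambda$. A \emph{cell} is the open region between two arcs that lie one above the other over the same $u$-interval. Its area is defined by a fixed formula with $\exp$.

Take the edges of $P$ and all curves~\eqref{eq:branch}. Draw vertical lines through their endpoints, crossings and points of vertical tangency. This cuts $P$, up to a nowhere dense null set, into polynomially many cells, each contained in $\mathcal U$ or disjoint from it. Our formula says that there exist at most this many pairwise disjoint cells in $\mathcal U$ whose closures cover $\mathcal U$, and whose areas sum to the claimed value. Such cells exist, and any such cells have total area equal to that of $\mathcal U$.

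\emph{Spaced stones.}
Suppose that~\eqref{eq:branch} is a hyperbola. Then we cannot have both $s\in H$ and $s'\in D$. If $s\in H$, then $d(s',D)\le|s-s'|$. So a stone of the devil lies within distance $2|s-s'|$ of $s$, and $|s-s'|\ge\frac12$. The case $s'\in D$ is symmetric. Otherwise $s$ and $s'$ are distinct vertices. In every case the focal distance $2c$ is at least $2^{-\mathrm{poly}}$ in the input length.

On a hyperbola with semi-axes $a,b$ and $a^2+b^2=c^2$, the point $(a\cosh\phi,b\sinh\phi)$ has distance at least $c|\sinh\phi|$ from the center. Hence $|\sinh\phi|\le\operatorname{diam}(P)/c$ inside $P$. We may therefore require $\Lambda\le2^k$ for a polynomially bounded $k$. Then $\log\Lambda=kx$ for the unique $x\in[0,1]$ with $\rexp(x)^k=\Lambda$.
\end{proof}

\subsection{Hardness}

By Lemma~\ref{lem:ladder}, the following lemma completes the proof of both theorems.

\begin{lemma}\label{lem:board}
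From a ladder game we can compute in polynomial time an instance $(P,t,\kappa)$ such that a player who wins the ladder game wins both the \VG and the \SVG on this instance.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.72]
\begin{scope}[shift={(-11,2)}]
\fill[black!20] (0,1)--(-1,2)--(-2,3)--(-2,1)--cycle;
\draw (-1,0)--(1,0)--(1,2)--(-1,2)--(-2,3)--(-2,1)--(0,1)--cycle;
\draw[dashed] (0,1)--(1,2) (1,0)--(-1,2);
\draw[very thick] (-1,0) node[below]{$e_-$}--(1,0) node[below]{$e_+$};
\fill (0,1) circle(1.5pt) node[right]{$\,g$};
\end{scope}
\begin{scope}[shift={(-7,2)}]
\draw (-1,0)--(1,0)--(1,4)--(-1,2)--cycle;
\draw[very thick] (-1,0) node[below]{$e_-$}--(1,0) node[below]{$e_+$};
\draw[dashed] (0.125,0) .. controls (0.125,0.8) and (0.25,1.8) .. (0.45,3.45);
\end{scope}
\foreach \y in {0,3,6}{
 \draw[thick] (-1,\y-1) rectangle (1,\y+1);
 \foreach \s in {-1,1}{
  \fill[black!45] (\s*0.3,\y-1) rectangle (\s*0.42,\y-0.6);
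  \fill[black!45] (\s*1,\y+0.05) rectangle (\s*0.55,\y+0.17);}
 \filldraw[fill=white] (0,\y-1) circle(3pt);
 \fill (0,\y+1) circle(3pt);}
\foreach \s in {-1,1}{
 \draw (\s*1,0.85)--(\s*1.5,0.85)--(\s*1.5,2.15)--(\s*1,2.15);
 \draw (\s*1,3.85)--(\s*1.5,3.85)--(\s*1.5,5.15)--(\s*1,5.15);
 \draw (\s*1,2.45)--(\s*2.1,2.45)--(\s*2.1,6.55)--(\s*1,6.55);
 \draw (\s*1,-0.7)--(\s*2.7,-0.7)--(\s*2.7,6.7)--(\s*1,6.7);}
\draw (-1.5,1.4) rectangle (-1.3,1.6);
\draw (1.5,4.4) rectangle (1.3,4.6);
\draw (-2.1,4.2) rectangle (-1.9,4.4);
\draw (2.7,3) rectangle (2.5,3.2);
\end{tikzpicture}
\caption{Left: a hook, with its room shaded. Middle: a trapezoid cut by a hyperbola. Right: a board with three rings, not to scale. Lines are thin corridors, gray rectangles are prizes, and small squares are pockets. The human's stones are white and the devil's are black.}
\label{fig:board}
\end{figure}

\paragraph{Parameters.}
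We may assume that every $E_i$ has at least one term. Number all terms $1,\dots,J$, taking first those of the $E_i$ and then those of $F_1,\dots,F_{t-1}$ in this order. Let $Z$ be an integer that exceeds the total area of their pockets by at least $1$. Put
\[
\delta=Z+|\kappa_0|,\qquad M=5t\delta,\qquad \kappa=\kappa_0-2t\delta .
\]
Let $\Omega$ be an integer larger than $M$, $J$, $2B$, every $\Delta_i+3$, and $|o|+\operatorname{diam}(T)$ for every term. Put $R=1000\Omega$. All corridors will have a rational width $w\le\frac14$, chosen so that their total area is at most $1$.

\paragraph{Rings and Prizes.}
For each level $i$, take an axis-parallel square of side $2R$ centered at $(0,4Ri)$; see Figure~\ref{fig:board}. \emph{Ring} $i$ is the corridor of width $w$ around this square. It consists of a bottom strip and a top strip, which include the corners, and two vertical strips. The boundary of the square is the \emph{spine}. We parametrize it by counterclockwise arc length $\theta$ modulo $8R$, starting from the midpoint of the bottom side.

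Four rectangular dead ends, the \emph{prizes}, extend from the spine into the square. Each has a mouth of length $2$. The two \emph{low} prizes have area $M$ and mouths centered at $\theta=\pm2\Omega$. The two \emph{high} prizes have area $M+\delta$ and mouths centered at $\theta=\pm(2R+\Delta_i+2)$.

The move $p_i$ is represented by the point with abscissa $2p_i$ on the bottom side of the spine. The move $q_i$ is represented by the point with abscissa $2q_i$ on its top side.

\paragraph{Links.}
Term $j$ is a function of $s=q-p$ for one move $p$ of the human and one move $q$ of the devil. Its \emph{left link} joins their rings. It consists of two equally long horizontal corridors, the \emph{arms}, whose far ends are joined by a vertical corridor, the \emph{upright}. One arm leaves the left outer wall of the ring of $p$, centered at height $j$ above the bottom side of the square. The other leaves the left outer wall of the ring of $q$, centered at height $j$ below the top side. The \emph{right link} is the mirror image of the left link in the vertical axis.

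By our numbering, the vertical spans of any two left links are disjoint or strictly nested. We give the links distinct arm lengths of the form $10R+2\Omega k$ with $1\le k\le J$, such that outer links have longer arms. Then no two links meet.

On the wall of an upright that faces the rings, let $\sigma$ be the signed distance from the midpoint, increasing towards the devil's end. For a term $+f_T(s-o)$, we glue $T$ to this wall of the left link, with its mouth centered at $\sigma=o$. For a term $-f_T(s-o)$, we glue the mirror image of $T$ to the right link at $\sigma=-o$. In both cases the end $e_+$ of the glued pocket has the larger $\sigma$. By the choice of $\Omega$, the pockets meet nothing else.

This completes the polygonal domain $P$. Its area outside the prizes is at most $Z$.

\paragraph{Holding a Prize.}
The \emph{zone} of a ring consists of the ring, its prizes and the arms attached to it. The \emph{foot} of a point in the ring or in an arm is the nearest point of the square. The foot of a point in a prize is its orthogonal projection to the mouth. A stone is \emph{central} if its foot has $|\theta|\le32\Omega$.

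Passing to feet does not lengthen any path in the zone, and it strictly shortens a path that starts off the spine and ends on it. A path from outside the zone to the spine has length at least $10R$. So the distance from a point of the zone to a point $e$ of the spine is at least the distance from its foot to $e$ along the spine, with equality exactly for points of the spine.

A stone \emph{holds} a prize against another stone if it is strictly closer to every point of that prize. Consider a stone $x$ on a spine, not on the mouth of a prize, and an opposing stone $y$. Every path into a prize crosses its mouth, so we obtain the following.
\begin{itemize}
\item If $y$ is outside the zone or has foot $x$, then $x$ holds all four prizes against $y$.
\item Otherwise, the points of the spine that are closer to $x$ than to the foot of $y$ form an open arc of length $4R$, the \emph{half} of $x$. The stone $x$ holds every prize whose mouth lies in this half.
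\end{itemize}
The \emph{take} of a set of opposing stones is the total area of the prizes of this ring that $x$ fails to hold against at least one of them. It never exceeds $4M+2\delta$.

Our strategies use three kinds of stones on the spine of ring $i$.
\begin{itemize}
\item A \emph{home stone} has $|\theta|\le\Omega$. If its abscissa is $2p$, then a \emph{reply} to it is an opposing stone whose foot lies on the top side, at an abscissa $2q$ with $|q-p|\le\Delta_i+3$.
\item An \emph{answer} to a central stone whose foot has abscissa $2p$ lies on the top side, at an abscissa $2q$ with $|q-p|\le\Delta_i$.
\item A \emph{punishment} of a non-central stone with foot $\theta\in(-4R,4R]$ lies within distance $1$ of the position $-\theta/8$.
\end{itemize}

\begin{lemma}\label{lem:takes}
\begin{enumerate}
\item[(a)] Against a home stone, a reply takes at most $2M+2\delta$, and any other single stone takes at most $2M+\delta$.
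\item[(b)] An answer holds both high prizes against the answered stone, which thus takes at most $2M$.
\item[(c)] A punished stone takes at most $M+\delta$.
\item[(d)] An answered or punished stone and one further stone together take at most $3M+2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complement of the home stone's half is an arc $[\zeta,\zeta+4R]$ with $2p<\zeta<2p+4R$. It meets the mouths of the right low, right high, left high and left low prizes only if, respectively,
\[
\zeta\le2\Omega+1,\qquad \zeta\le2R+\Delta_i+3,\qquad \zeta\ge2R-\Delta_i-3,\qquad \zeta\ge4R-2\Omega-1 .
\]
So it meets at most two mouths, and it meets both high ones only if $|\zeta-2R|\le\Delta_i+3$. In that case the opposing foot $\theta=2\zeta-2p$ lies on the top side at abscissa $2p+2(2R-\zeta)$, so the stone is a reply.

(b) The half of the answer is $(2R+p-q,\,6R+p-q)$, which contains both high mouths.

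(c) By symmetry let $32\Omega<\theta\le4R$. Up to a shift of at most $\frac12$, the half of the punishment is $(\frac7{16}\theta-4R,\frac7{16}\theta)$. So it contains $(-\frac94R+1,14\Omega-1)$, and with it both low mouths and the left high mouth.

(d) The answer lies between the two high mouths. The punishment in (c) lies between the left high and the left low mouth. In both cases, the stone and these two mouths lie on a closed arc of length less than $4R$. Any open arc of length $4R$ through the stone therefore contains one of the two mouths. So one prize is held against both stones.
\end{proof}

\paragraph{The Exact Score.}
We first evaluate the plays in which both players represent moves of the ladder game.

\begin{lemma}\label{lem:exact}
Suppose that the stones represent moves $p_i,q_i$ with $|2p_i|\le32\Omega$ and $|q_i-p_i|\le\Delta_i+3$ for all $i$. Then the score is at least the ladder score minus $2t\delta$. Equality holds if $|q_i-p_i|\le\Delta_i$ for all $i$. Moreover, a player gains nothing if their stones are replaced by other stones with the same feet.
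\end{lemma}

\begin{proof}
\emph{Rings.}
The arms are so long that only the two stones of a ring matter for that ring and its prizes. The human owns the bottom strip and the low prizes, and the devil owns the top strip. The high prizes contribute at least $-2(M+\delta)$, with equality if $|q_i-p_i|\le\Delta_i$ by Lemma~\ref{lem:takes}(b).

Let $c_-$ and $c_+$ be the bottom left and top left corners of the square. By the corner rule, a point $z$ of the left strip has distance $R+2p_i+|z-c_-|$ from the human's stone and $R+2q_i+|z-c_+|$ from the devil's. So this strip contributes $h(q_i-p_i)$, where
\[
h(s)=\int_{\text{left strip}}\sign\bigl(2s+|z-c_+|-|z-c_-|\bigr)\,dz .
\]
Reflecting the strip in its horizontal midline shows that $h$ is odd. The right strip contributes $h(p_i-q_i)$, so the two cancel. Thus each ring with its prizes contributes at least $-2\delta$, with equality as claimed.

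\emph{Links.}
Consider the left link of a term in $s=q-p$. Every point of the opening at the human's end is within $1.1R$ of the stone representing $p$, and farther than $2R$ from all other stones. The same holds at the devil's end for $q$. So a shortest path from a point $z$ of the link or its pocket to a nearest stone leaves through one of the openings, and ends at the stone belonging to that opening.

By the corner rule, the two candidate lengths are $R+2p+d_-(z)$ and $R+2q+d_+(z)$. Here $d_\mp(z)$ is the length of a shortest path from $z$ through the respective opening to the adjacent corner of the square. The pocket does not affect $d_\mp$ in the corridor, and reflection in the horizontal midline of the link exchanges $d_-$ and $d_+$. As before, the corridor contributes an odd function of $s$. The right corridor contributes the same function at $-s$, so the corridors cancel.

\emph{Pockets.}
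Apply the corner rule along the wall of the upright. At position $\sigma$ it gives $d_-=\lambda+\sigma$ and $d_+=\lambda-\sigma$, for one constant $\lambda$. In particular, the human's paths into the pocket may be taken through $e_-$ and the devil's through $e_+$. For a pocket $T$ on the left at $\sigma=o$, the devil's length minus the human's length is therefore
\[
2(s-o)+d_T(z,e_+)-d_T(z,e_-).
\]
So the pocket contributes $f_T(s-o)$. On the right, $s$ is replaced by $-s$, and the mirrored pocket at $\sigma=-o$ contributes $-f_T(s-o)$. Together, the pockets contribute exactly the ladder score.

\emph{Other stones with the same feet.}
Such a stone lies in the horizontal strip of its foot, or in a low prize if it is the human's. The player already owns these parts in the position analyzed above. A path from the stone to any point outside these parts meets the line through the corresponding side of the square. The foot is at least as close to the first such meeting point, and sees it. So the replacement does not bring the player closer to any point that they did not already own.
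\end{proof}

\paragraph{Deviations.}
All other plays will be decided by the prizes alone.

\begin{lemma}\label{lem:deviation}
Consider a final position with $t$ stones for each player.
\begin{enumerate}
\item[(a)] Suppose that the human has a home stone or a punishment in every ring. Then the score is at least $-2t\delta+2\delta-Z\ge\kappa$, unless every ring contains a home stone and a reply to it.
\item[(b)] Suppose that the devil has a home stone, an answer or a punishment in every ring. Suppose also that some stone of the human lies in no zone, or is punished, or is an additional stone in the zone of an answered stone. Then the score is at most $2t\delta-2M+Z<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:takes}, if the opponent has $j$ stones in a zone, then their take in that ring is at most $j(2M+2\delta)$. So their total take is at most $t(2M+2\delta)$. A stone in no zone lowers this bound by $2M+2\delta$.

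(a) A zone with $j\ge2$ lowers the bound by at least $2\delta$. A zone whose single opposing stone is punished, or is not a reply, lowers it by at least $\delta$. Outside the excepted case, the score is thus at least
\[
t(4M+2\delta)-2\bigl(t(2M+2\delta)-\delta\bigr)-Z=-2t\delta+2\delta-Z .
\]

(b) A zone with a punished stone lowers the bound by at least $M$, and so does a zone with an answered stone and $j\ge2$. This follows from Lemma~\ref{lem:takes}(c) for $j=1$, from Lemma~\ref{lem:takes}(d) for $j=2$, and trivially for $j\ge3$. So the score is at most
\[
2\bigl(t(2M+2\delta)-M\bigr)-t(4M+2\delta)+Z=2t\delta-2M+Z .
\]
The comparisons with $\kappa$ follow from $\delta=Z+|\kappa_0|$ and $M=5t\delta$.
\end{proof}

\paragraph{Assembling the Strategies.}

\begin{proof}[Proof of Lemma~\ref{lem:board}]
Suppose that the human wins the ladder game. They represent their moves on the board, which gives home stones since $2B<\Omega$. They continue as long as each stone of the devil is a reply to the preceding stone, reading $q_i$ from its foot. If this lasts until the end, Lemma~\ref{lem:exact} gives a score of at least $\kappa_0-2t\delta=\kappa$. Otherwise, consider the devil's first other move. If it is a non-central stone in a previously empty zone, the human punishes it at once. The human then puts a home stone in each ring where they have no stone yet. Lemma~\ref{lem:deviation}(a) applies. Its exception does not occur, because the deviating stone lies in no zone, or shares a zone with an earlier reply, or is punished, or is not a reply.

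Suppose that the devil wins the ladder game. As long as the human places central stones in empty zones, the devil reads $p_i$ from the foot and plays the answer given by the ladder strategy. If this lasts until the end, Lemma~\ref{lem:exact} gives a score below $\kappa$. Otherwise, the human's first other move lies in no zone, or in the zone of an answered stone, or is a non-central stone in an empty zone. In the last case the devil punishes it at once. The devil then puts a home stone in each remaining ring and wins by Lemma~\ref{lem:deviation}(b).

These moves are also legal in the spaced game. Each is made in an empty zone, or far from the only stone of its zone, or is an arbitrary home stone. An arbitrary home stone can be chosen from a segment of length $2\Omega>4t$, of which each earlier stone blocks a length of at most $2$.
\end{proof}

\subsection{Applications}\label{sec:applications}

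\paragraph{One Round.}
If all variables are free, the order of the moves does not matter.

\begin{lemma}\label{lem:oneround}
From a separable game as in Lemma~\ref{lem:separable}(ii) we can compute an instance of the \OVG with the same winner.
\end{lemma}

\begin{proof}
Use the same construction with the wider windows $E_i=K\chi_{-2\Pi,2\Pi}$, keeping $\Delta_i=\Pi$. Given a solution of the constraints, the human represents $p_1=p_t=0$ and $p_i=x_i$. If every ring receives a reply, then no window is missed, and the human wins by Lemmas~\ref{lem:check}(a) and~\ref{lem:exact}. Otherwise the human wins by Lemma~\ref{lem:deviation}(a).

Conversely, suppose that the human has one central stone in each zone, and that the residues $x_i$ read from the feet are not a solution. The devil answers with $q_i=p_i$ for $i<t$. Either a window is missed and~\eqref{eq:miss} applies, or Lemma~\ref{lem:check}(c) provides $q_t$. So the devil wins by Lemma~\ref{lem:exact}. Any other placement has a stone in no zone, or a non-central stone, or two central stones in one zone. The devil punishes that stone in the second case, answers one of the two in the third case, and plays home stones in all remaining rings. Each such move can be chosen from an interval, so an unoccupied point is available. The devil wins by Lemma~\ref{lem:deviation}(b).
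\end{proof}

The proof shows that every winning placement encodes a solution. Apply it to the constraints $X(x_2)=0$ and $NX(x_3)=L(x_2)$, with $N$ large. The number $L(0)$ is transcendental by the Hermite--Lindemann theorem, and hence so is $x_3$. So the human wins this instance, but loses with every placement that has algebraic coordinates.

\paragraph{Turing Equivalence.}
We use the following unconditional theorem of Macintyre and Wilkie~\cite{MW96}: there is a recursive set of sentences of \Fexp that, together with the existential sentences of \Fexp, axiomatizes \Fexp.

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
Each game reduces to \Fexp by Lemma~\ref{lem:membership}. Conversely, take an oracle for one of the games. With it we can enumerate the existential sentences of \Fres. This follows from Theorems~\ref{thm:main} and~\ref{thm:spaced} for the alternating games, and from Lemmas~\ref{lem:separable}(ii) and~\ref{lem:oneround} for the one-round game.

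Write a given existential sentence with $\exp$ so that $\exp$ occurs only in conjuncts $v=\exp(u)$. It is true if and only if, for some positive integer $N$, it becomes true when each of these conjuncts is replaced by
\[
|u|\le N\quad\wedge\quad v\cdot\rexp(1)^N=\rexp\Bigl(\frac{u+N}{2N}\Bigr)^{2N}.
\]
So we can enumerate the existential sentences of \Fexp, and therefore an axiom system for \Fexp. To decide a sentence, search for a proof of it or of its negation.
\end{proof}

\paragraph{Removing the Margin.}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
The upper bounds are part of Lemma~\ref{lem:membership}. For hardness, attach one more horizontal corridor to the left of ring $1$, centered at height $\frac12$ above the bottom side. Make it longer than $30R$ and than all arms, and count its first $10R$ as an arm of that ring. Choose $w$ so that all corridors still have total area at most $1$, and let $A$ be the area of the new one. It ends in a rectangular room of height $1$ and length $2-\kappa-A$, which lies between $3$ and $M$.

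Prescribe the devil's first stone at the midpoint of the far wall of the room, and the human's first stone two units to its right. Then $t$ further rounds are played. The two stones lie in no zone, so they do not affect any take. If no further stone lies outside the zones, the devil owns area $1$ of the room, and the room contributes $-\kappa-A$.

In the situation of Lemma~\ref{lem:exact}, the new corridor belongs to the human, so the score rises by exactly $-\kappa$. The bounds of Lemma~\ref{lem:deviation} become $2\delta-Z-\kappa_0-A\ge0$ and $2t\delta-2M+Z-\kappa-A<0$. If the deviating player puts stones outside the zones, they can change the contribution of the room by at most $2M$. But then their take is at most $(t-1)(2M+2\delta)$, which moves the bound against them by at least $2M$. So the same strategies win with margin $0$.
\end{proof}

\begin{thebibliography}{MMMSS25}

\bibitem[AAM22]{AAM22}
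M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow.
The art gallery problem is $\exists\mathbb R$-complete.
\emph{Journal of the ACM}, 69(1), 2022.

\bibitem[ACCGO04]{ACCGO04}
H.-K.~Ahn, S.-W.~Cheng, O.~Cheong, M.~Golin, and R.~van Oostrum.
Competitive facility location: the Voronoi game.
\emph{Theoretical Computer Science}, 310:457--467, 2004.

\bibitem[Aro89]{Aro89}
B.~Aronov.
On the geodesic Voronoi diagram of point sites in a simple polygon.
\emph{Algorithmica}, 4:109--140, 1989.

\bibitem[Ber80]{Ber80}
L.~Berman.
The complexity of logical theories.
\emph{Theoretical Computer Science}, 11:71--77, 1980.

\bibitem[BG26]{BG26}
A.~Berarducci and F.~Gallinaro.
On the elementary theory of the real exponential field.
arXiv:2603.08365, 2026.

\bibitem[BKM19]{BKM19}
M.~de Berg, S.~Kisfaludi-Bak, and M.~Mehr.
On one-round discrete Voronoi games.
arXiv:1902.09234, 2019.

\bibitem[CHLM04]{CHLM04}
O.~Cheong, S.~Har-Peled, N.~Linial, and J.~Matou\v{s}ek.
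The one-round Voronoi game.
\emph{Discrete \& Computational Geometry}, 31(1):125--138, 2004.

\bibitem[FM05]{FM05}
S.~P.~Fekete and H.~Meijer.
The one-round Voronoi game replayed.
\emph{Computational Geometry: Theory and Applications}, 30:81--94, 2005.

\bibitem[HHKV24]{HHKV24}
T.~Hankala, M.~Hannula, J.~Kontinen, and J.~Virtema.
Complexity of neural network training and ETR: extensions with effectively continuous functions.
In \emph{Proceedings of AAAI}, 2024.

\bibitem[MMMSS25]{MMMSS25}
L.~Meijer, A.~de Mesmay, T.~Miltzow, M.~Schaefer, and J.~Stade.
Devil's games and $\mathrm{Q}\mathbb R$: continuous games complete for the first-order theory of the reals.
arXiv:2512.02779, 2025.

\bibitem[MW96]{MW96}
A.~Macintyre and A.~J.~Wilkie.
On the decidability of the real exponential field.
In \emph{Kreiseliana}, pages 441--467. A~K~Peters, 1996.

\bibitem[S\v{S}17]{SS17}
M.~Schaefer and D.~\v{S}tefankovi\v{c}.
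Fixed points, Nash equilibria, and the existential theory of the reals.
\emph{Theory of Computing Systems}, 60:172--193, 2017.

\bibitem[Tar51]{Tar51}
A.~Tarski.
\emph{A Decision Method for Elementary Algebra and Geometry}.
University of California Press, 1951.

\bibitem[TDU11]{TDU11}
S.~Teramoto, E.~D.~Demaine, and R.~Uehara.
The Voronoi game on graphs and its complexity.
\emph{Journal of Graph Algorithms and Applications}, 15(4):485--501, 2011.

\end{thebibliography}

\end{document}
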